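# Dynamics of the Entire Load Distribution in the Near-Critical q-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The q-model of stress propagation in a bead pack has a critical point at which loads merge but never split. Near this point Lewandowska, Mathur and Yu calculated the variance of the load and left the evolution of the entire distribution open. We classify its scaling limits in every dimension. In $D+1$ dimensions with $D\ge2$, which includes the physical case $D=2$, we prove that the distribution obeys a closed coagulation–fragmentation equation. The convergence is uniform in depth and includes the steady state. For weakly leaking beads we solve the equation in Bessel functions. In 1+1 dimensions we prove the conjectured scaling form. In all dimensions the exponents are universal but the scaling function is not: it is in one-to-one correspondence with a probability measure that describes how loads split.

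## I. Introduction

Near a critical point a system is expected to forget its microscopic rules, so that a whole family of models shares a few exponents and one scaling function. The q-model, put forward by Coppersmith *et al.* [1] to describe a loaded pack of beads, is simple enough for this expectation to be tested exactly.

Label the layers $t=0,1,\dots$ and the beads of a layer $z\in\mathbb Z^D$. Bead $z$ rests on the $N=2^D$ beads $z+e$ of the next layer, where $e\in\{0,1\}^D$. This is the body-centred lattice of ref [2] in sheared co-ordinates. A uniform load on the top layer propagates according to

$$w_{t+1}(z)=\sum_e f_e(z-e,t)\,w_t(z-e),\qquad w_0(z)=1. \tag{1}$$

The fractions $f_e\ge0$ of a bead sum to one. They are independent and identically distributed for different beads, with a law invariant under permutations of the directions. We neglect the weight of the beads. The distance $\delta$ from the critical point is defined by

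$$\langle f_ef_{e'}\rangle=\delta/N^2\qquad(e\ne e'). \tag{2}$$

At $\delta=0$, the singular model, each bead passes its whole load to one neighbour.

Lewandowska, Mathur and Yu [2] found the scaling function of the variance for $D<2$ and showed that the upper critical dimension is $D=2$. They obtained the entire distribution $\Pi(w,t)$ only for $D=1$ and $\delta=0$. For small $\delta$ in 1+1 dimensions they proposed

$$\Pi(w,t)\simeq w^{-2}\,{\cal Q}(w\delta,\,t\delta^2), \tag{3}$$

with ${\cal Q}$ unknown.

Several related results are known. Rajesh and Majumdar [3] calculated two-point correlations. For Dirichlet fractions the steady state is a product of gamma distributions, and the slow modes about it are known [1,4]. Right at the critical point, for $D\ge2$, the continuous-time model has exponentially distributed non-zero loads [5,6]. For $D=1$, walkers in a near-critical medium converge to sticky Brownian motions [7,8]. Schertzer, Sun and Swart [9] constructed the associated flows and noted their relation to ref [2]. Brockington and Warren [10] analysed the atoms spreading from a point source in the integrable case. To our knowledge the near-critical distribution for general fractions has not been found for any $D\ge2$.

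Our main result is that for $D\ge2$ the transform

$$\Psi_\delta(\lambda,t)=\delta^{-1}\big\langle 1-e^{-\lambda\delta w_t}\big\rangle \tag{4}$$

converges to the solution of

$$\frac{\partial\psi(\lambda)}{\partial u}=-\frac12\psi(\lambda)^2+\int_0^1\frac{\psi(q\lambda)-q\psi(\lambda)}{q(1-q)}\,\nu(dq),\qquad \psi\big|_{u=0}=\lambda. \tag{5}$$

Here $u$ is a scaled depth, equal to $\pi\delta t/\ln t$ to leading order for $D=2$. The probability measure $\nu$ describes the splitting of loads, and the integrand is extended to $q=0,1$ by continuity. Eq (5) is the Laplace form of Smoluchowski's equation with constant coagulation kernel and with fragmentation. Smoluchowski equations have been derived for other particle systems in a dilute limit [11]. Our derivation uses moments, as Sawyer did at the critical point [5].

Section II sets up the disorder average, section III treats 1+1 dimensions, and section IV treats higher dimensions. The results are summarised in section V.

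## II. Disorder Average

Throughout, $\delta\to0$ means along any sequence of laws of the fractions with $\delta>0$ tending to zero.

### A. Walkers

Given the fractions, let $n$ walkers $X^1,\dots,X^n$ descend independently, stepping by $e$ with probability $f_e$. After averaging they form a Markov chain. Any subset of them is again such a chain. A single walker is *free*, meaning that its steps are uniform, and groups of walkers move independently until they meet.

Let $\mu_n$ be the sum of the path probabilities over all starting configurations modulo translation. Eq (1) gives

$$M_n(t)\equiv\langle w_t^n\rangle=\mu_n(\text{all walkers are together at depth }t). \tag{6}$$

Let $S$ be the difference of two independent free walkers, and $p_s(z)$ its law after $s$ steps. Let $h(s)$ be the probability that $S$ does not return to its starting point in steps $1,\dots,s$. Let $H_t(z)$ be the probability that $S$, started at $z$, visits $0$ by depth $t$. The mean number of distinct sites visited by $S$ is

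$$V(t)=\sum_zH_t(z)=\sum_{s=0}^th(s).$$

We use the classical asymptotics [12]: $p_s(z)\le p_s(0)\sim(\pi s)^{-D/2}$, and

$$h(s)\sim\begin{cases}(\pi s)^{-1/2},&D=1,\\ \pi/\ln s,&D=2,\\ 1/\sum_rp_r(0),&D\ge3.\end{cases} \tag{7}$$

By eq (2), the separation $Y$ of two walkers in the medium moves like $S$, except that it jumps from $0$ to $z\ne0$ with probability $\delta p_1(z)$. It is therefore reversible, with weight $1/\delta$ at the origin and $1$ elsewhere. Hence

$$P_0(Y_s=z)=\delta P_z(Y_s=0)\le\delta H_s(z)\qquad(z\ne0). \tag{8}$$

Summing over $z$, and using the Markov property at the first meeting for the lower bound on $M_2$, we obtain

$$P_0(Y_t\ne0)\le\delta V(t),\qquad V(t)[1-\delta V(t)]\le M_2(t)\le\min\{V(t),1/\delta\}. \tag{9}$$

### B. Scaled Distribution

Most beads carry almost no load, so we weight each bead by its load and define

$$\rho_{\delta,t}(dx)=\langle w_t\,;\ \delta w_t\in dx\rangle.$$

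This is a probability measure with $(n-1)$th moment $\delta^{n-1}M_n(t)$, and

$$\Psi_\delta=\int x^{-1}(1-e^{-\lambda x})\,\rho_{\delta,t}(dx).$$

Its mean is at most one, so convergence of $\Psi_\delta$ for all $\lambda\ge0$ is equivalent to weak convergence of $\rho_{\delta,t}$. The precise meaning of eq (3) is that $\rho_{\delta,t}$ converges, with limit written ${\cal Q}(x,y)\,dx/x$.

Fix a bead and add layers on top of the pack. Averaging over the new top layer restores a uniform load, so $w_t$ is a martingale. By eq (9) it converges in mean square to a steady state $w_\infty$. Each $M_n(t)$ is non-decreasing, and Taylor's formula gives

$$0\le\Psi_\delta(\lambda,t)-\Psi_\delta(\lambda,t')\le\tfrac12\lambda^2\delta\,[M_2(t')-M_2(t)],\qquad t\le t'\le\infty. \tag{10}$$

Suppose $\Psi_\delta$ converges at every finite scaled depth, and $\delta M_2$ tends to a continuous function rising from 0 to 1. Since $\delta M_2\le1$, eq (10) then makes the convergence of $\Psi_\delta$ uniform over $0\le t\le\infty$.

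### C. Splitting Measure

A load that splits usually recombines soon afterwards, and only lasting splits matter. Pass a unit load through one layer of the actual model and then through $r-1$ singular layers. Call the resulting non-zero loads $F_i(r)$ and set

$$A_n(r)=\Big\langle1-\sum_iF_i(r)^n\Big\rangle.$$

This is the probability that $n$ walkers, started together in these layers, do not all end together. In particular $A_2(r)=\delta h(r)$.

Let $T$ be the first depth with $\delta V(T)\ge1$. The *splitting measure* is the probability measure on $[0,1]$ defined by

$$\int\phi\,d\nu_\delta=\frac1{\delta h(T)}\Big\langle\sum_iF_i(1-F_i)\,\phi(F_i)\Big\rangle,\qquad F_i=F_i(T). \tag{11}$$

It satisfies $A_n(T)=a_n(\nu_\delta)\,\delta h(T)$, where

$$a_n(\nu)=\int(1+q+\dots+q^{n-2})\,\nu(dq). \tag{12}$$

By compactness, every sequence $\nu_\delta$ has a weakly convergent subsequence.

Often $\nu_\delta$ may be replaced by the *bare* measure, proportional to $q(1-q)P(dq)$, where $P$ is the law of one fraction. Walkers that take exactly two directions in the first step remain apart with probability $h(T)/h(1)$, whatever their number. Those that take more directions remain apart with probability $O(h(T))$. So the two measures have the same limits whenever $\langle f_ef_{e'}f_{e''}\rangle=o(\delta)$ for three distinct directions. We call this *binary* splitting. For $D=1$ we have exactly $\nu_\delta=4q(1-q)P(dq)/\delta$.

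## III. Critical Behaviour in 1+1 Dimensions

**Theorem 1.** *Let $D=1$ and $\nu_\delta\to\nu$. There are probability measures $\rho^\nu_y$, $0\le y\le\infty$, such that $\rho_{\delta,t}\to\rho_y^\nu$ whenever $t\delta^2\to y$. Every probability measure $\nu$ symmetric about $1/2$ occurs. For each fixed $0<y<\infty$, different $\nu$ give different $\rho^\nu_y$.*

By compactness, convergence of $\nu_\delta$ is then also necessary for eq (3).

### A. Scaling Limit

We use the following theorem of Howitt and Warren [8], in the discrete-time form given in section 1.3 and Appendix A of ref [9]. Take steps $\pm1$ and a symmetric $P$ with $\delta^{-1}q(1-q)P(dq)\to\nu'$. Scale space by $\delta$ and depth by $\delta^2$, and suppose the starting points converge. Then the $n$ walkers converge in law to driftless sticky Brownian motions with characteristic measure $\nu'$. In our case $\nu'=\nu/4$.

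Let $t\delta^2\to y\in(0,\infty)$. We must check that exact coincidence survives the limit. Separating the paths of $Y$ that have visited the origin from those that have not, eq (8) gives

$$P_{z'}(Y_t=z)\le p_t(0)+\delta=O(\delta)\qquad(z\ne0).$$

Hence the probability that $0<|Y_t|\le\epsilon/\delta$ is $O(\epsilon)$, uniformly in the starting point. Weak convergence, followed by $\epsilon\to0$, shows that the probability that all walkers are together converges to its Brownian counterpart.

For starting points $(0,z_2,\dots,z_n)$ this probability is at most $\min_jH_t(z_j)\le\exp(-\max_jz_j^2/t)$, by the maximal form of Hoeffding's inequality. Dominated convergence in eq (6) now gives

$$\delta^{n-1}M_n(t)\to m_n(y)=2^{1-n}\!\int dz_2\cdots dz_n\;\mathbb P^{\,\nu/4}_{(0,z_2,\dots,z_n)}(\text{all coincide at time }y). \tag{13}$$

The prefactor arises because beads are two units apart when the steps are $\pm1$.

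The same bound gives $m_n\le(4y)^{(n-1)/2}\,\Gamma(\frac{n+1}2)$. These moments determine a unique measure $\rho_y^\nu$, to which $\rho_{\delta,t}$ converges. By ref [2], $m_2(y)=1-e^y\,{\rm erfc}\sqrt y$, so eq (10) supplies the cases $y=0$ and $y=\infty$.

### B. Dependence on the Fractions

Write $\xi=2q-1$. Given a symmetric $\nu$, let $\tilde\nu$ be its image under $\xi\to\sqrt{1-\delta}\,\xi$. Let $P$ equal $\delta\,\tilde\nu/(1-\xi^2)$ on the open interval, which has mass at most one, and divide the remaining mass equally between the end points. Then $\nu_\delta=\tilde\nu\to\nu$, so every symmetric $\nu$ occurs. The odd moments of $\xi$ under $P$ vanish, and for even $k$

$$1-\langle\xi^k\rangle=\delta\int(1+\xi^2+\dots+\xi^{k-2})\,d\tilde\nu. \tag{14}$$

Take $\nu\ne\nu'$, and let $n-2$ be the lowest order at which their $\xi$-moments differ. Then $n\ge4$ is even. Construct $P$ and $P'$ as above. Their moments agree exactly below order $n$, and at order $n$ they differ by $c\delta(1+o(1))$ with $c\ne0$. Since the limit (13) depends only on $\nu$, it suffices to compare these two models.

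Following Lindeberg, we change $P'$ into $P$ one bead at a time, working from the top layer down. Only finitely many beads affect $w_t(0)$. For bead $z$ in layer $s$,

$$w_t(0)=W+\tfrac12\xi\,w_s(z)\,[{\cal K}(z,0)-{\cal K}(z+1,0)].$$

Here ${\cal K}$ is the transfer kernel of the remaining $t-1-s$ layers, and $W$, $w_s$ and ${\cal K}$ are independent of this bead's $\xi$. In the $n$th power only the term in $\xi^n$ changes. Therefore

$$M_n(t)-M_n'(t)=2^{-n}\big(\langle\xi^n\rangle-\langle\xi^n\rangle'\big)\sum_{r=0}^{t-1}M_n(t-1-r)\,\Gamma_n(r), \tag{15}$$

where

$$\Gamma_k(r)=\sum_z\big\langle|{\cal K}_r(0,z)-{\cal K}_r(1,z)|^k\big\rangle'.$$

Put $L=\lfloor t/2\rfloor$ and $G_k=\sum_{r<L}\Gamma_k(r)$. We bound $G_n$ from below through $G_1$ and $G_2$.

Coupling two walkers at their first meeting gives $\Gamma_1(r)\le4h(r+1)$. Hence $G_1\le4V(L)=O(1/\delta)$.

Replacing the fractions of the top layer by $1/2$, as in eq (15), gives $M_2(r+1)-M_2(r)=\frac14(1-\delta)\Gamma_2(r)$. Hence $G_2\ge4[M_2(L)-1]$, which is of order $1/\delta$.

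Hölder's inequality, $G_2^{\,n-1}\le G_1^{\,n-2}G_n$, now shows that $\delta G_n$ is bounded away from zero. Jensen's inequality gives $M_n(s)\ge M_2(L)^{n-1}$ for $s\ge L$. By eq (15), $\delta^{n-1}|M_n-M_n'|$ is therefore bounded away from zero. Thus $m_n(y)\ne m_n'(y)$, which completes the proof of Theorem 1.

The first three moments of a fraction depend only on $\delta$, so $m_2$ and $m_3$ are universal. Universality first fails at $m_4$.

## IV. Higher Dimensions

For $D\ge2$ the scaled depth is $u=\delta V(t)$. By eq (7), $V(t)\sim t\,h(t)$ and

$$\delta V(uT)\to u,\qquad\delta\,Th(T)\to1,\qquad T^{-D/2}/\delta\to0. \tag{16}$$

The crossover depth is $T\sim\ln(1/\delta)/\pi\delta$ for $D=2$, and $T\sim\delta^{-1}\sum_rp_r(0)$ for $D\ge3$.

**Theorem 2.** *Let $D\ge2$ and $\nu_\delta\to\nu$. For every $\lambda\ge0$,*

$$\sup_{0\le t\le\infty}\big|\Psi_\delta(\lambda,t)-\psi(\lambda,\delta V(t))\big|\to0,$$

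*where $\psi$ solves eq (5). It is the transform of a probability measure $\rho_u$ whose $(n-1)$th moment $m_n(u)$ is determined by $m_1=1$ and*

$$\frac{dm_n}{du}=\frac12\sum_{k=1}^{n-1}\binom nk m_km_{n-k}-a_n(\nu)\,m_n,\qquad m_n(0)=0\quad(n\ge2). \tag{17}$$

*If $\delta V(t)\to u<\infty$, then $\delta^{n-1}M_n(t)\to m_n(u)$. For each $0<u\le\infty$ the measure $\rho_u$ has no mass at zero, and different $\nu$ give different $\rho_u$.*

Again, convergence of $\nu_\delta$ is necessary as well as sufficient.

### A. Evolution of the Moments

Call two walkers *linked* once they have occupied the same site at the same depth. Let $\sigma$ be the first depth at which the links connect all $n$ walkers, with $\sigma=0$ for $n=1$.

Fix $n$ and $U$, keep all depths below $UT$, and write $H=H_{\lceil UT\rceil}$. The constant $K$ and the symbol $O(\cdot)$ depend only on $n$, $U$ and $D$. The symbol $o(\cdot)$ refers to $\delta\to0$.

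We need four estimates, which are proved in Appendices A and B. In (a) and (b) the walkers may be divided among independent copies of the medium.

**(a) Connected histories.** For $n\ge2$ and $s\le t$,

$$\mu_n(s\le\sigma\le t)\le K\,V(t)^{n-2}\,V(t-s).$$

In particular $M_n(t)\le\mu_n(\sigma\le t)\le KV(t)^{n-1}$.

**(b) Separated walkers do not reunite.** For any $i\neq j$,

$$\int_{\sigma\le t}\chi\,H(X_t^i-X_t^j)\,d\mu_n=o(\delta^{1-n}).$$

Here $\chi$ is the indicator of $X^i_t\ne X^j_t$ if the two walkers share a medium, and $\chi=1$ otherwise.

**(c) A third walker.** Let $E$ be an event determined by walkers 1 and 2 up to depth $\tau$, and start walker 3 at $z$. Then

$$\sum_zP(E,\ \text{3 meets 1 or 2 by depth }\tau)\le3P(E)^{1/2}\,V(\tau).$$

**(d) Survival of a group.** If $\tau/T\to\eta<1$, then $n$ walkers started together are together at depth $\tau$ with probability

$$g_n(\tau)=1-a_n\eta+O(\eta^2)+o(1).$$

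Now take $t=\lfloor uT\rfloor$ and $t+\tau=\lfloor(u+\eta)T\rfloor$, with $0<\eta<1$. We evaluate $M_n(t+\tau)$ from eq (6), sorting the histories by their connected components at depth $t$. For given components, the weight of a history up to depth $t$ is the product of the weights of the components. It is summed over their relative translations, subject to the constraint that they have not met.

*One component.* Histories in which all walkers are together at depth $t$ contribute $M_n(t)g_n(\tau)$. In the others, some separated pair must meet again. By (b) they contribute $o(\delta^{1-n})$.

*Three or more components.* Suppose there are $r\ge3$. Drop the constraint, and require only that one chosen walker from each component ends at the common site. The sum over translations is then $M_r(\tau)$. By (a), the contribution is at most

$$KV(t)^{n-r}V(\tau)^{r-1}=\delta^{1-n}[O(\eta^2)+o(1)].$$

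*Two components, $A$ and $B$.* Dropping the constraint adds histories in which $A$ and $B$ move in independent media up to depth $t$ and have met. Such histories are connected by depth $t$. Afterwards a walker of $A$ must meet a walker of $B$, so by (b) the added contribution is $o(\delta^{1-n})$.

We may therefore weight $A$ and $B$ independently. Each configuration at depth $t$ is multiplied by

$$J=\sum_zP(\text{all together after }\tau\text{ more steps, with }B\text{ translated by }z).$$

Suppose two walkers of $A$ have separation $z'\ne0$ at depth $t$. Then (c) gives $J\le3H(z')^{1/2}V(\tau)$. By the Cauchy–Schwarz inequality, (a) and (b), these configurations contribute $o(\delta^{1-n})$. The same holds for $B$.

There remain the configurations in which $A$ and $B$ each occupy one site. Their total weight is $M_{|A|}(t)M_{|B|}(t)$. Choose a leader in each group. The leaders end together with summed probability $M_2(\tau)$. Any other walker ends apart from its leader with probability at most $\delta V(\tau)$, by eq (9). Applying (c) to each such event,

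$$M_2(\tau)-3(n-2)[\delta V(\tau)]^{1/2}V(\tau)\le J\le M_2(\tau).$$

With eq (9) this gives $\delta J=\eta+O(\eta^{3/2})+o(1)$.

Collecting the three cases, using (d), and writing $\hat M_n=\delta^{n-1}M_n$, we obtain

$$\hat M_n(t+\tau)=(1-a_n\eta)\hat M_n(t)+\frac\eta2\sum_{k=1}^{n-1}\binom nk\hat M_k(t)\hat M_{n-k}(t)+O(\eta^{3/2})+o(1). \tag{18}$$

### B. Scaling Limit

The functions $u\mapsto\hat M_n(\lfloor uT\rfloor)$ are monotone and, by (a), locally bounded. By Helly's theorem, every sequence has a subsequence along which they all converge pointwise. Eq (18) shows that the limits are locally Lipschitz and solve eq (17).

That system is triangular and has a unique solution, so the whole sequence converges. Monotonicity extends the convergence to any depths with $\delta V(t)\to u$.

Since $a_n\ge1$, induction in eq (17) gives $m_n(u)\le(2n-3)!!$. These moments determine a measure $\rho_u$, which satisfies $\int e^{sx}\rho_u(dx)\le(1-2s)^{-1/2}$ for $0\le s<1/2$. Hence $\rho_{\delta,t}\to\rho_u$. Eq (17) gives

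$$m_2(u)=1-e^{-u}, \tag{19}$$

so eq (10) makes the convergence uniform in depth. As $u\to\infty$ the moments increase to the stationary solution of eq (17).

The transform of $\rho_u$ is analytic for ${\rm Re}\,\lambda>-1/2$, with Taylor series

$$\psi=\sum_{n\ge1}(-1)^{n-1}m_n\lambda^n/n!.$$

Comparing coefficients turns eq (17) into eq (5) near $\lambda=0$. The equation, integrated over $u$, then extends to all $\lambda\ge0$ by analytic continuation.

For $\lambda\ge0$ we have $\psi(q\lambda)\le\min\{q\lambda,\psi(\lambda)\}$, so the integrand in eq (5) is at most $2\lambda$. Thus $\partial_u\psi\le2\lambda-\psi^2/2$, and by comparison $\psi\le2\sqrt\lambda+2/u$. The mass of $\rho_u$ at zero is $\lim_{\lambda\to\infty}\psi/\lambda$, which therefore vanishes.

Finally, given the lower coefficients $a_k$, the moment $m_n(u)$ is strictly decreasing in $a_n$ for every $0<u\le\infty$. So $\rho_u$ determines all the $a_n$, and by eq (12) these determine $\nu$. This completes the proof of Theorem 2.

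### C. Exact Solutions

*Leaking beads.* Let each bead share a part $\alpha$ of its load equally among its $N$ supports, and pass the rest to one support chosen at random. Then $\delta=2\alpha-\alpha^2$. The splitting is binary as $\alpha\to0$, and $\nu$ has mass $1/2$ at each end point. Eq (5) becomes

$$\partial_u\psi+\tfrac12\lambda\,\partial_\lambda\psi=\tfrac12(\lambda-\psi^2).$$

Put $\zeta=2\sqrt\lambda$. The characteristics are $\zeta=\zeta_0e^{u/4}$. Along them, the substitution $\psi=\sqrt\lambda\,\Phi'(\zeta)/\Phi(\zeta)$ turns this Riccati equation into the modified Bessel equation of order zero. The initial condition and the recurrence relations for $I_n$ and $K_n$ then give

$$\psi(\lambda,u)=\sqrt\lambda\;\frac{I_1(\zeta)K_2(\zeta_0)+K_1(\zeta)I_2(\zeta_0)}{I_0(\zeta)K_2(\zeta_0)-K_0(\zeta)I_2(\zeta_0)},\qquad\zeta_0=2\sqrt\lambda\,e^{-u/4}. \tag{20}$$

Eq (20) describes the entire crossover from a uniform load to the steady state.

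As $u\to\infty$ it tends to $\sqrt\lambda\,I_1(\zeta)/I_0(\zeta)=\sum_k\lambda/(\lambda+\beta_k)$. Here $\beta_k=j_k^2/4$, and $j_k$ is the $k$th positive zero of $J_0$. In the sense of section II B, the steady state is therefore

$$\Pi(w,\infty)\simeq\delta^2\sum_{k\ge1}\beta_k\,e^{-\beta_k\delta w}. \tag{21}$$

*Dirichlet fractions.* For Dirichlet fractions with a small parameter, the splitting is binary and $\nu$ is uniform. Then $a_n=\sum_{k<n}1/k$, and the stationary solution of eq (17) is $m_n=(n-1)!$. This agrees with the exact gamma steady state [1,4] and provides a check on Theorem 2.

*The case $D=2$.* Appendix C shows that here the limit $\nu$ is always symmetric, even if beads split their loads three or four ways. Every symmetric $\nu$ occurs, since we may apply the fractions of section III B to two directions chosen at random. Symmetry gives $a_3=3/2$, so

$$m_3(u)=2-6e^{-u}+4e^{-3u/2} \tag{22}$$

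is universal, while $m_4(\infty)=11/a_4$ is not. For $D\ge3$ even $m_3$ is non-universal.

*Mean field theory.* The approximation of ref [1] treats the $N$ contributions to a bead as independent. Expand the $n$th power of their sum as $\delta\to0$. The terms involving one contribution give $M_n[1-A_n(1)]$, those involving two give $\frac12h(1)\sum_k\binom nkM_kM_{n-k}$ to leading order, and the rest are of lower order. The result is the stationary form of eq (17), but with the bare measure in place of $\nu$.

Theorem 2 therefore shows that the mean field steady state is asymptotically exact for binary splitting in every $D\ge2$. It can fail otherwise. In $D=2$, let a bead share its load equally with probability $\delta$ and be singular otherwise. Mean field theory gives $m_3(\infty)=12/5$, whereas the true limit law has $m_3(\infty)=2$.

## V. Summary and Conclusion

We have found the near-critical scaling limits of the entire load distribution in the q-model without injection. A limit exists precisely when the splitting measure (11) converges, and different splitting measures give different limits. The critical point thus has one set of exponents in each dimension but an infinite-dimensional family of scaling functions.

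At and above the upper critical dimension, the limit is given by the closed equation (5), uniformly from the top layer to the steady state. Its moments follow one by one from eq (17), and for leaking beads it is given in closed form by eqs (20) and (21). The marginal dimension $D=2$ differs from higher ones by a logarithm in the depth scale and by the fact that only two-way splits last.

In 1+1 dimensions the hypothesis (3) holds, provided ${\cal Q}$ is allowed to depend on $\nu$. There we have characterised ${\cal Q}$ by its moments (13) but have not found a closed form. This problem remains open, as do the effect of injection and the rate of convergence.

## Appendix A: Estimates on Meetings

**Proof of (a).** We use induction on $n$, as in the tree bounds of cluster expansions. Just before depth $\sigma$ the walkers form at least two components; if $\sigma=0$, take these to be the single walkers. At depth $\sigma$ the components become connected. Let $B$ be a leaf of a spanning tree on them, and let $A$ be the union of the others.

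Then $A$ and $B$ are each connected by depth $\sigma$, and they first meet at that depth. Up to and including that depth, their weights are those of independent groups.

Some $i\in A$ and $j\in B$ meet at a depth between the stopping time $\max(s,\sigma_A,\sigma_B)$ and $t$. The number of relative translations for which this happens is the number of sites visited by $X^i-X^j$ in that interval. After the stopping time $X^i-X^j$ is a copy of $S$, so the conditional mean of this number is at most $V(t-s)$. Hence

$$\mu_n(s\le\sigma\le t)\le\sum_{A,B}|A|\,|B|\;\mu_A(\sigma\le t)\,\mu_B(\sigma\le t)\,V(t-s).$$

The induction closes, starting from $\mu_1(\sigma\le t)=1$.

**Proof of (b).** Fix $\epsilon>0$ and put $s=\lceil\epsilon T\rceil$. By (a), the histories with $t-s\le\sigma\le t$ have weight at most $K\delta^{1-n}[\epsilon+o(1)]$. The others have weight at most $K\delta^{1-n}$, and we condition them on the past at depth $t-s$.

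Consider the separation of $i$ and $j$ during the last $s$ steps. It moves like $S$ if they are in different media, or until it visits the origin. Such paths contribute at most $p_s(0)\sum_zH(z)$ to the conditional mean of $\chi H$. This is $o(1)$ by eq (16).

If the walkers share a medium and do meet, we restart $Y$ at the origin. By eq (8) these paths contribute at most $\delta\sum_zH(z)^2$. The sum is the mean overlap of two independent ranges of $S$ of length $L=\lceil UT\rceil$. Cutting a walk of length $2L$ at its midpoint shows that it equals $2V(L)-V(2L)$. By eq (16), $\delta[2V(L)-V(2L)]\to0$.

Letting $\epsilon\to0$ proves (b).

**Proof of (c).** Given the paths of walkers 1 and 2, the fractions of the beads they do not visit keep their original law. Until it first meets them, walker 3 is thus an independent free walker.

The sum over $z$ is then at most $\langle1_E(R_1+R_2)\rangle$, where $R_1$ and $R_2$ are each distributed as the number $R$ of sites visited by $S$ up to depth $\tau$. Ordering pairs of sites by their first visits and using the Markov property gives $\langle R^2\rangle\le2V(\tau)^2$. The Cauchy–Schwarz inequality gives (c), since $2\sqrt2<3$.

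## Appendix B: Survival of a Group

Let ${\cal P}$ and ${\cal P}_0$ be the $n$-walker transition matrices of the actual and singular models. Let $\phi$ be the indicator that the walkers are not all together. A group never separates under ${\cal P}_0$, so telescoping ${\cal P}^\tau-{\cal P}_0^\tau$ gives

$$1-g_n(\tau)=\sum_{r=1}^\tau\big\langle d_r(X_{\tau-r})\big\rangle,\qquad d_r=({\cal P}-{\cal P}_0)\,{\cal P}_0^{\,r-1}\phi.$$

If all the walkers are together, $d_r=A_n(r)$.

For a general configuration, choose a leader on each occupied site. Couple the two first steps so that the leaders move identically, and use the same singular layers afterwards. The outcomes differ only if some walker ends apart from its leader. Hence $|d_r|\le(n-1)\delta h(r)$.

By eq (9), the walkers fail to be together at depth $\tau-r$ with probability at most $(n-1)\delta V(\tau)$. Therefore

$$\Big|1-g_n(\tau)-\sum_{r=1}^\tau A_n(r)\Big|\le2(n-1)^2[\delta V(\tau)]^2=O(\eta^2)+o(1).$$

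Singular layers only merge walkers. If the group is apart at depth $r\le T$ and together at depth $T$, some walker has merged with walker 1 in between. Thus

$$0\le A_n(r)-A_n(T)\le(n-1)\,\delta\,[h(r)-h(T)].$$

By eq (16), the right side summed over $r\le\tau$ tends to zero. Finally $\tau A_n(T)=a_n(\nu_\delta)\,\delta\tau h(T)\to a_n(\nu)\,\eta$. This proves (d).

## Appendix C: Three-way Splitting

Let $h_3(r)$ be the probability that no two of three independent free walkers, started together, meet in steps $1,\dots,r$. Each of the three pair events depends on two of the three independent paths. The Loomis–Whitney inequality for product measures [13] therefore gives $h_3(r)\le h(r)^{3/2}$. The weight of lasting three-way splits is

$$\theta\equiv\frac1{\delta h(T)}\Big\langle\sum_{i,j,k\ {\rm distinct}}F_iF_jF_k\Big\rangle=\frac{N^3\langle f_ef_{e'}f_{e''}\rangle\,h_3(T)}{\delta h(T)}\le N\,h(T)^{1/2}.$$

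For $D=2$ this tends to zero.

In eq (11) write $1-F_i=\sum_{j\ne i}F_j$. For a Lipschitz function $\phi$, replacing $\phi(1-F_i)$ by $\phi(F_j)$ in each term shows that

$$\Big|\int\phi(1-q)\,d\nu_\delta-\int\phi(q)\,d\nu_\delta\Big|\le\theta\,{\rm Lip}(\phi).$$

Hence every limit $\nu$ is symmetric when $D=2$.

In any dimension, counting the separated pairs among three walkers gives $a_3(\nu_\delta)=(3-\theta)/2$. For $D\ge3$ transience gives $h_3(\infty)>0$. Then $a_3<3/2$ in the limit whenever $\langle f_ef_{e'}f_{e''}\rangle$ is of order $\delta$, whereas $a_3=3/2$ for binary splitting.

## References

[1] S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten, Phys. Rev. E **53**, 4673 (1996).

[2] M. Lewandowska, H. Mathur and Y.-K. Yu, *Dynamics and Critical Behaviour of the q-model*, cond-mat/0007109.

[3] R. Rajesh and S. N. Majumdar, Phys. Rev. E **62**, 3186 (2000).

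[4] J. H. Snoeijer and J. M. J. van Leeuwen, cond-mat/0110230 and cond-mat/0202120.

[5] S. Sawyer, J. Appl. Probab. **16**, 482 (1979).

[6] M. Bramson and D. Griffeath, Z. Wahrsch. verw. Gebiete **53**, 183 (1980).

[7] Y. Le Jan and O. Raimond, Probab. Theory Relat. Fields **129**, 63 (2004).

[8] C. Howitt and J. Warren, Ann. Probab. **37**, 1237 (2009).

[9] E. Schertzer, R. Sun and J. M. Swart, *Stochastic Flows in the Brownian Web and Net*, Mem. Amer. Math. Soc. **227** (2014); arXiv:1011.3895.

[10] D. Brockington and J. Warren, *The Bethe Ansatz for Sticky Brownian Motions*, arXiv:2104.06482.

[11] A. Hammond, *Coagulation and Diffusion: a Probabilistic Perspective on the Smoluchowski PDE*, arXiv:1401.0829, and the work with F. Rezakhanlou reviewed there.

[12] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, New York, 1976).

[13] H. Finner, Ann. Probab. **20**, 1893 (1992).
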